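\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\DeclareMathOperator{\NS}{NS}
\DeclareMathOperator{\rk}{rk}
\newcommand{\FF}{\mathbb F}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\cC}{\mathcal C}
\newcommand{\cH}{\mathcal H}
\newcommand{\cL}{\mathcal L}
\newcommand{\cO}{\mathcal O}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Tame symplectic automorphism groups]{Tame symplectic automorphism groups of K3 surfaces and the Leech lattice modulo two}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a short proof of the theorem of Ohashi and Sch\"utt which determines the finite groups acting tamely and symplectically on K3 surfaces in any given positive characteristic. The proof needs no computer calculation. It is independent of the H\"ohn--Mason list of fixed-point sublattices of the Leech lattice and of the classifications by Mukai and by Dolgachev and Keum.
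\end{abstract}

\maketitle

\section{Introduction}

After Nikulin had settled the abelian case \cite{Nikulin-finite}, Mukai proved that the finite groups of symplectic automorphisms of complex K3 surfaces are the subgroups of the Mathieu group $M_{23}$ with at least five orbits on $\Omega=\{1,\dots,24\}$ \cite{Mukai}. Now let $k$ be an algebraically closed field of characteristic $p>0$, and call an action of a finite group $G$ tame if $p\nmid|G|$. Dolgachev and Keum showed that tame actions can only add certain subgroups with four orbits \cite{DKeum}. Ohashi and Sch\"utt decided when these occur. Their answer involves $X_{0,p}$, the supersingular K3 surface over $k$ of Artin invariant one.

\begin{theorem}[{Ohashi--Sch\"utt \cite[Thm.\ 1.1]{OS}}]
\label{thm}
Let $G$ be a finite group with $p\nmid|G|$. Then $G$ acts symplectically on some K3 surface over $k$ if and only if it is isomorphic to a subgroup of $M_{23}$ which has, on $\Omega$,
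\begin{enumerate}
\item[(i)] at least five orbits, or
\item[(ii)] exactly four orbits, of lengths $l_1,\dots,l_4$ with $\left(\dfrac{l_1l_2l_3l_4}{p}\right)=-1$.
\end{enumerate}
All these groups act symplectically on $X_{0,p}$, and those in \textup{(ii)} act symplectically on no other K3 surface over $k$.
\end{theorem}

For $p=2$ the symbol is Kronecker's. We will see that case (ii) is empty for $p=2,3$.

The proof in \cite{OS} moves the action to the Leech lattice $\Lambda$. It then inspects the list of $290$ fixed-point sublattices of $\Lambda$, which H\"ohn and Mason obtained by extensive machine computation \cite{HM}. For surfaces of finite height it quotes \cite{DKeum}, which rests on Mukai's group theory. Wang and Zheng \cite{WZ} avoid \cite{DKeum} for odd $p$, but they too read off the inclusion $G\subset M_{23}$ from the list in \cite{HM}.

The purpose of this paper is to prove Theorem \ref{thm}, for all $p$, without these classifications. We replace them by the following criterion, which is proved by hand in about two pages.

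\begin{theorem}
\label{thm:M23}
A subgroup $G\subset O(\Lambda)$ is conjugate to a subgroup of $M_{23}$ if and only if its fixed lattice $M=\Lambda^G$ has the following two properties.
\begin{enumerate}
\item[(a)] The quadratic space $M/2M$ contains a hyperbolic plane.
\item[(b)] The Gram matrix of $M$ has rank at least two modulo $3$ and modulo $5$.
\end{enumerate}
\end{theorem}

In Sections \ref{s:K3} and \ref{s:Leech} we show that a tame symplectic action gives a subgroup of $O(\Lambda)$ with these properties. The hyperbolic plane plays the role of $H^0\oplus H^4$. Section \ref{s:crit} contains the lemmas behind Theorem \ref{thm:M23}. For existence, we construct the lattice $\NS(X_{0,p})$ with its $G$-action by one local-global argument which covers all groups at once (Section \ref{s:exist}). The Legendre symbol is the local condition at $p$, and the conditions at the other primes always hold. Characteristics $2$ and $3$ need only two known group actions (Section \ref{s:small}). The proofs are assembled in Section \ref{s:proofs}.

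Several ideas are taken from earlier work. The use of definite unimodular lattices of rank $24$ is due to Kond\=o, and Mukai's appendix to the same paper reverses the construction to obtain existence \cite{Kondo98}. The passage to $\Lambda$ was introduced by Gaberdiel, Hohenegger and Volpato \cite{GHV}; we include the argument by which Zheng completed it \cite{Zheng}. The study of stabilizers through short representatives of $\Lambda/2\Lambda$ goes back to Conway and Curtis \cite{Curtis}, and is also used in \cite{GHV} and \cite[\S 3]{HM}. The rank four complement of $\NS(X_{0,p})$ in Section \ref{s:exist} appears in \cite{DKondo} for $p=2$ and in \cite[\S 4]{OS} in general. Finally, H\"ohn and Mason already observed from their table that conditions like (a) and (b) force $G\subset M_{23}$. Our contribution is the direct proof of this implication, together with the uniform existence argument.

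\begin{remark}
The paper \cite{OS} complements Theorem \ref{thm} by a list of the wild groups on $X_{0,p}$ for $p\leq 11$ \cite[Thm.\ 1.2]{OS}. We neither use nor reprove that list.
\end{remark}

\subsection*{Notation and conventions}

Actions on surfaces are faithful, and groups are named as in \cite{Atlas}. Lattices are even and nondegenerate. We write $U$ for the unimodular hyperbolic plane, $L^-$ for $L$ with the form negated, and $A(L)=L^\vee/L$ for the discriminant group. A root is a vector of norm $x^2=-2$. If $G$ acts on $L$, then $L^G$ is the fixed lattice and $L_G$ is its orthogonal complement. The Leech lattice is positive definite.

For a prime $\ell$, let $\rk_\ell L$ be the rank of the Gram matrix of $L$ modulo $\ell$. We equip $L/\ell L$ with the quadratic form $q(x)=x^2/2$ and consider the condition
\begin{equation}
\text{there are } e,f\in L/\ell L \text{ with } q(e)=q(f)=0 \text{ and } (e,f)=1.
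\tag{$U_\ell$}
\end{equation}
By Hensel's lemma, $(U_\ell)$ means that $U\otimes\ZZ_\ell$ embeds into $L\otimes\ZZ_\ell$. Since quadratic forms in three variables over $\FF_\ell$ are isotropic, we have
\begin{equation}
\label{eq:rank}
\rk_\ell L\geq3\ \Longrightarrow\ (U_\ell)\ \Longrightarrow\ \rk_\ell L\geq 2.
\end{equation}

\section{Tame symplectic actions on K3 surfaces}
\label{s:K3}

Let $X$ be a K3 surface over $k$, and let $W$ be the ring of Witt vectors of $k$. We use the following standard facts, valid for all $p$.

By the Tate conjecture \cite{Charles,KMP,MP,Maulik}, either $X$ has finite height, or it is supersingular in the sense that $\NS(X)$ has rank $22$. In the latter case $\NS(X)$ has signature $(1,21)$ and $A(\NS(X))\cong(\ZZ/p\ZZ)^{2\sigma}$, where $\sigma\geq1$ is the Artin invariant \cite{Artin}. Moreover, the automorphism group then acts faithfully on $\NS(X)$ \cite[\S 8]{RS}. There is exactly one surface with $\sigma=1$ \cite{Ogus79,DKondo}.

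The Chern class $\NS(X)/p\NS(X)\to H^2_{\rm dR}(X)$ is injective, with image in the step $F^1$ of the Hodge filtration \cite[\S 1]{Ogus79}. If $X$ has finite height, then the induced map to $H^1(X,\Omega^1_X)$ is injective as well \cite[Prop.\ 10.3]{vdGK}.

\subsection{Finite height}

The next lemma is routine deformation theory; compare \cite{Jang,LM}.

\begin{lemma}
\label{lem:lift}
If $G$ acts tamely and symplectically on a K3 surface $X$ of finite height, then it acts symplectically on a complex K3 surface.
\end{lemma}

\begin{proof}
Choose a primitive $G$-invariant ample class $\cL$. The universal deformation ring of $(X,\cL)$ has the form $R=W[[t_1,\dots,t_{20}]]/(f)$ \cite{Deligne}. Modulo $p$, the linear term of $f$ is the map $H^1(T_X)\to H^2(\cO_X)$ given by cup product with $c_1(\cL)\in H^1(\Omega^1_X)$. As $c_1(\cL)\neq0$, this map is nonzero by Serre duality. So $R$ is a power series ring over $W$.

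The group $G$ acts on the $W$-algebra $R$. Let $\mathfrak m$ be the maximal ideal. Since $p\nmid|G|$, the $k[G]$-module $\mathfrak m/(p,\mathfrak m^2)$ lifts to a projective $W[G]$-module, and the reduction map from this module factors equivariantly through $\mathfrak m$. Hence $R$ has coordinates on which $G$ acts linearly. Setting them equal to zero gives a $G$-fixed $W$-point. Every element of $G$ extends to the corresponding formal lift of $(X,\cL)$, and it does so uniquely because $H^0(T_X)=0$. Since $\cL$ is ample, the lift and the action are algebraic.

The character of $G$ on the $2$-forms of the lift has order prime to $p$ and is trivial modulo $p$, so it is trivial. It remains to descend the generic fibre, with its action, to a finitely generated field, and to embed this field into $\mathbb C$.
\end{proof}

\subsection{Supersingular surfaces}

For odd $p$, the following is usually deduced from work of Nygaard; see \cite[Thm.\ 3.1]{OS} and \cite[Lemma 4.1]{WZ}. Tameness allows a direct proof for all $p$.

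\begin{lemma}
\label{lem:symp}
A tame action of $G$ on a supersingular K3 surface $X$ is symplectic if and only if $p\nmid\det\NS(X)_G$.
\end{lemma}

\begin{proof}
Put $S=\NS(X)_G$ and $\cH=H^2_{\rm crys}(X/W)$. This is a unimodular $W$-lattice with $\cH/p\cH=H^2_{\rm dR}(X)$, and it contains $\NS(X)\otimes W$ as a sublattice of full rank. Averaging over $G$ splits it as $\cH^G\oplus\cH_G$. Thus $\cH_G$ is unimodular, and $S\otimes W$ has full rank in it. So $p\nmid\det S$ if and only if $S\otimes W=\cH_G$.

On the other hand, the action is symplectic if and only if it is trivial on $H^2(\cO_X)=H^2_{\rm dR}(X)/F^1$, that is, if and only if $\cH_G/p\cH_G\subset F^1$. This inclusion holds when $S\otimes W=\cH_G$, because Chern classes lie in $F^1$.

Conversely, assume the inclusion. The crystalline Frobenius $\Phi$ commutes with $G$, and its reduction modulo $p$ kills $F^1$. Hence $\varphi=\Phi/p$ maps $\cH_G$ to itself, and it fixes $S$ pointwise. A basis of $S$ therefore gives $\FF_p$-independent vectors $s_i\in\cH_G/p\cH_G$ which are fixed by the $p$-linear map $\varphi$. They are independent over $k$. Indeed, take a shortest relation $\sum a_is_i=0$, scaled so that one coefficient is $1$. Then $\sum(a_i^p-a_i)s_i=0$ is shorter, so all $a_i$ lie in $\FF_p$, which is impossible. By Nakayama's lemma, $S\otimes W=\cH_G$.
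\end{proof}

\subsection{The lattices of an action}
\label{ss:setup}

By Lemma \ref{lem:lift}, we only have to consider two situations:
\begin{itemize}
\item $G$ acts symplectically on a complex K3 surface $X$, and $\Gamma=H^2(X,\ZZ)$;
\item $G$ acts tamely and symplectically on a supersingular K3 surface $X$, and $\Gamma=\NS(X)$.
\end{itemize}
The lattice $\Gamma$ has rank $22$ and determinant $-1$ or $-p^{2\sigma}$, respectively. Put
\[
S=\Gamma_G,\qquad T=\Gamma^G,\qquad r=24-\rk S=\rk T+2.
\]

\begin{proposition}
\label{prop:ST}
\begin{enumerate}
\item The lattice $S$ is negative definite without roots, and $\det S$ is prime to $\det\Gamma$.
\item The group $G$ acts faithfully on $S$ and trivially on $A(S)$, and $A(S)$ can be generated by $r-2$ elements.
\item We have $r\geq4$. If $r=4$, then $X\cong X_{0,p}$ and $\det S$ is not a square in $\QQ_p$.
\end{enumerate}
\end{proposition}

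\begin{proof}
(1) In both cases $S$ lies in $\NS(X)$ and is orthogonal to an invariant ample or K\"ahler class. So it is negative definite by the Hodge index theorem, and has no roots by Riemann--Roch. The last assertion follows from Lemma \ref{lem:symp}.

(2) The action on $\Gamma$, and hence on $S$, is faithful. If $\ell\mid\det S$, then $\Gamma\otimes\ZZ_\ell$ is unimodular by (1). So the $\ell$-parts of $A(S)$ and $A(T)$ are equivariantly isomorphic. This gives the other two claims.

(3) In the complex case, $T\otimes\RR$ contains a K\"ahler class and the real and imaginary parts of the $2$-form, so $r\geq5$. In the supersingular case, $S\otimes\ZZ_p$ is a unimodular summand of $\Gamma\otimes\ZZ_p$. Hence $A(T\otimes\ZZ_p)\cong A(\Gamma)\cong(\ZZ/p\ZZ)^{2\sigma}$, and $r-2\geq2\sigma$.

If $r=4$, it follows that $\sigma=1$ and that the dual of $T\otimes\ZZ_p$ is $\frac1p T\otimes\ZZ_p$. Suppose that $T\otimes\ZZ_p$ has a primitive isotropic vector $v$. Then $v/p$ defines an isotropic element of order $p$ in $A(\Gamma)$, and so an even unimodular overlattice of $\Gamma$. No such lattice has signature $(1,21)$. Thus the plane $T\otimes\QQ_p$ is anisotropic, which means that $-\det T$ is not a square in $\QQ_p$. Since $\det\Gamma=-p^2$, the numbers $-\det T$ and $\det S$ agree up to a rational square.
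\end{proof}

\section{Passage to the Leech lattice}
\label{s:Leech}

Let $L$ be the even unimodular lattice of signature $(1,25)$. The hyperplanes orthogonal to its roots form a locally finite arrangement in the positive cone, and they cut this cone into chambers. Conway's theorem \cite[Ch.\ 27]{CS} says that each chamber has a unique Weyl vector $w\in L$, that is, a vector with $(w,\alpha)=1$ for all simple roots $\alpha$ of the chamber. Moreover, $w^2=0$ and $w^\perp/\ZZ w\cong\Lambda^-$.

\begin{proposition}
\label{prop:Leech}
In the situation of \S\ref{ss:setup}, there is an embedding $G\subset O(\Lambda)$ with $\Lambda_G\cong S^-$. The lattice $M=\Lambda^G$ has rank $r$ and determinant $|\det S|$, and it satisfies $(U_\ell)$ for every prime $\ell$.
\end{proposition}

\begin{proof}
For the embedding we follow \cite{GHV,Zheng}. The group $A(S)$ has fewer than $24-\rk S$ generators. By \cite[Cor.\ 1.12.3]{Nikulin80}, this implies that $S$ embeds primitively into a negative definite even unimodular lattice $L_0$ of rank $24$. As $G$ acts trivially on $A(S)$, its action extends to $L=U\oplus L_0$ by the identity on $S^\perp$.

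Fix a root $\delta\in U$. The sublattice $S\oplus\ZZ\delta$ is primitive and negative definite, and its only roots are $\pm\delta$. Hence a general real vector $h$ of positive norm in its orthogonal complement is orthogonal to no other root. For small $\varepsilon>0$, the invariant vector $h+\varepsilon\delta$ thus lies in a chamber which has $\delta^\perp$ as a wall. The group $G$ preserves this chamber and fixes its Weyl vector $w$. Since $(w,\delta)=\pm1$, the invariant vectors $w,\delta$ span a copy of $U$. Its orthogonal complement is $G$-stable, contains $S=L_G$, and is isomorphic to $w^\perp/\ZZ w\cong\Lambda^-$. This gives the embedding, and with it the rank and determinant of $M$.

If $\ell\mid\det\Gamma$, then $\ell\nmid\det M$, so $\rk_\ell M=r\geq4$ and \eqref{eq:rank} applies. If $\ell\nmid\det\Gamma$, then $\Lambda^-$ and $\Gamma\oplus U$ are lattices of rank $24$ whose determinants are squares prime to $\ell$. Their reductions modulo $\ell$ are therefore isometric nondegenerate quadratic spaces. (For $\ell=2$, the determinant modulo $8$ gives the Arf invariant.) Both contain $S/\ell S$, with orthogonal complements the reductions of $M^-$ and $T\oplus U$, respectively. By Witt's theorem, an isometry between any two subspaces of a nondegenerate quadratic space extends to the whole space, in every characteristic \cite[Thm.\ 7.4]{Taylor}. So the two complements are isometric, and $M$ satisfies $(U_\ell)$.
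\end{proof}

\section{A lattice criterion for $M_{23}$}
\label{s:crit}

\subsection{The Golay code and the Leech lattice}

We recall some facts from \cite[Ch.\ 10]{CS}. Subsets of $\Omega$ are added by symmetric difference. The Golay code $\cC$ has automorphism group $M_{24}$, and its words have size $0$, $8$, $12$, $16$ or $24$. Each subset of odd size is congruent modulo $\cC$ to exactly one subset of size $1$ or $3$. Each subset of size $5$ lies in exactly one word of size $8$. The group $M_{24}$ has no element of order $13$, and its elements of order $5$ fix exactly four points. We let $M_{23}$ be the stabilizer of $1\in\Omega$.

Let $e_i$ be the standard basis of $\ZZ^\Omega$. Put $e_B=\sum_{i\in B}e_i$ and $(x,y)=\frac18\sum x_iy_i$. The lattice $\Lambda$ consists of the $x\in\ZZ^\Omega$ which satisfy, for $m=0$ or $m=1$,
\[
x_i\equiv m \bmod 2\ \text{ for all } i,\qquad
\{i: x_i\equiv m+2\bmod 4\}\in\cC,\qquad
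\sum x_i\equiv4m\bmod 8.
\]
Its shortest nonzero vectors have norm $4$, and we call them \emph{minimal}. Two minimal vectors $u\neq\pm v$ satisfy $|(u,v)|\leq2$.

In each nonzero class of $\Lambda/2\Lambda$, the vectors of norm at most $8$ form either one pair $\pm s$ of norm $4$ or $6$, or a \emph{frame} of $24$ mutually orthogonal pairs of norm $8$. The group $O(\Lambda)$ is transitive on the vectors of norm $8$. The stabilizer of the frame $\{\pm8e_i\}$ is $2^{12}:M_{24}$, where $2^{12}$ consists of the sign changes on the words of $\cC$.

Let $G\subset M_{24}$ have orbits of lengths $l_1,\dots,l_r$. Since $8\ZZ^\Omega\subset\Lambda\subset\ZZ^\Omega$, the vectors $e_B$ of the orbits $B$ give a diagonalization
\begin{equation}
\label{eq:orbits}
\Lambda^G\otimes\ZZ[\tfrac12]\cong\langle l_1/8,\dots,l_r/8\rangle .
\end{equation}
In particular, $\Lambda^G$ has rank $r$, and for odd $\ell$ the number $\rk_\ell\Lambda^G$ counts the $l_i$ prime to $\ell$. If $r=4$, then $\det\Lambda^G$ equals $l_1l_2l_3l_4$ up to a power of $4$.

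\begin{lemma}
\label{lem:23}
If $G\subset M_{23}$, then $\Lambda^G$ satisfies $(U_2)$ and $(U_3)$, and $\rk_5\Lambda^G\geq2$.
\end{lemma}

\begin{proof}
The vectors $u=e_\Omega-4e_1$ and $v=e_\Omega+4e_1$ lie in $\Lambda^G$, and $q(\alpha u+\beta v)=2\alpha^2+\alpha\beta+3\beta^2$. This form has discriminant $-23$. So it is nondegenerate modulo $2$, $3$ and $5$, and it is visibly isotropic modulo $2$ and $3$.
\end{proof}

The remaining three lemmas serve the converse. Throughout, $G\subset O(\Lambda)$ and $M=\Lambda^G$. As $M$ is primitive, $M/2M$ is a subspace of $\Lambda/2\Lambda$.

\subsection{An invariant frame}

\begin{lemma}
\label{lem:frame}
Assume that $M$ satisfies $(U_2)$, $\rk_3M\geq2$ and $\rk_5M\geq2$. Then there are $x,y\in M$ such that $(x,y)$ is odd and $x+2\Lambda$ contains a frame.
\end{lemma}

\begin{proof}
Suppose not. Let $x,y\in M$ have odd product. Then $x+2\Lambda$ contains a unique pair $\pm s$ of norm $4$ or $6$, and $G$ preserves this pair. Since $(s,y)\neq0$ and $y$ is invariant, no element of $G$ sends $s$ to $-s$. So $s\in M$, and $s$ is minimal if $q(x)$ is even.

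Applying this to the two classes given by $(U_2)$, we find minimal vectors $a,b\in M$ with odd product. We may assume $(a,b)=-1$. Write $M/2M=\langle a,b\rangle\perp Y$.

\smallskip
\emph{Step 1. Every nonzero class in $M/2M$ with $q=0$ contains a minimal vector of $M$.}
A class outside $Y$ has odd product with $a$ or $b$, so it has just been dealt with. Let $0\neq w\in Y$ with $q(w)=0$. The classes $a+w$ and $b+w$ contain minimal vectors $c,d\in M$. Their product is odd, so we may assume $(c,d)=-1$. Now $a+b$ and $c+d$ have norm $6$ and lie in the same class. After negating both $c$ and $d$ if necessary, they are equal. Hence $(a,c)+(a,d)=3$. Both summands are at most $2$, and the first is even. Thus $(a,c)=2$, and $a-c$ is a minimal vector in the class $w$.

It follows that $M$ has no vector of norm $8$. In particular, \emph{no two minimal vectors of $M$ are orthogonal}.

\smallskip
\emph{Step 2. The minimal vectors of $M$ generate $M$.}
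For every $v\in M/2M$ we have
\[
q(v)+q(v+a)+q(v+b)+q(v+a+b)=1\quad\text{in }\FF_2,
\]
so one of the four terms vanishes. By Step 1, the class $v$ contains a sum $s$ of at most three minimal vectors of $M$. Choosing their signs one after the other, we can achieve $s^2\leq12$. Suppose that $x$ is a shortest vector of $M$ outside the span of the minimal vectors, so that $x^2\geq6$. Take such a sum $s$ in the class of $x$, with $(x,s)\geq0$. Then $(x-s)/2\in M$ also lies outside the span. Its norm is at most $(x^2+12)/4<x^2$, a contradiction.

\smallskip
\emph{Step 3. If $q$ has a nontrivial zero on $Y$, then $\rk_3M\leq1$.}
Let $u,v\in M$ be minimal with $(u,v)=-2$, so that $-u-v$ is minimal too. For any minimal $z\in M$, the products of $z$ with these three vectors lie in $\{\pm1,\pm2,\pm4\}$ and add up to zero. Three nonzero residues modulo $3$ with sum zero are equal. By Step 2, we obtain $u-v\in3M^\vee$. Hence any two minimal vectors of $M$ with even product agree up to sign modulo $3M^\vee$.

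The proof of Step 1 provides minimal vectors $a$, $c$, $a-c$ with even mutual products, and every vector has even product with at least one of them. So all minimal vectors of $M$ are congruent to $\pm a$ modulo $3M^\vee$. By Step 2, $\rk_3M\leq1$.

\smallskip
\emph{Step 4. If $q$ has no nontrivial zero on $Y$, then $\rk_3M\leq1$ or $\rk_5M\leq1$.}
Here $\dim Y\leq2$, and $(w,w')=1$ for distinct nonzero $w,w'\in Y$. The nontrivial zeros of $q$ on $M/2M$ are $a$, $b$ and the classes $a+b+w$ with $0\neq w\in Y$. Any two of them have odd product. So the minimal vectors of $M$ are $\pm v_1,\dots,\pm v_n$, where $n\in\{2,3,5\}$ and $(v_i,v_j)=\pm1$ for $i\neq j$.

We claim that signs can be chosen so that all these products have the same value $\epsilon$. This is clear for $n=2$. For $n=3$, put $\epsilon=(v_1,v_2)(v_1,v_3)(v_2,v_3)$ and arrange $(v_1,v_2)=(v_1,v_3)=\epsilon$. For $n=5$, the lattice $M$ has rank $4$, so there is a nontrivial relation $\sum t_jv_j=0$. Choose the signs so that all $t_j\geq0$. If $t_i$ is maximal, then
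\[
4t_i=-\sum_{j\neq i}t_j(v_i,v_j)\leq4t_i .
\]
Equality forces $t_j=t_i$ and $(v_i,v_j)=-1$ for all $j\neq i$. So every $t_i$ is maximal, and the claim holds with $\epsilon=-1$.

The diagonal entries of the matrix $((v_i,v_j))$ equal $4$. Hence all its entries are congruent modulo $3$ if $\epsilon=1$, and modulo $5$ if $\epsilon=-1$. As the $v_i$ generate $M$, this proves Step 4.

\smallskip
Steps 3 and 4 together contradict the hypothesis.
\end{proof}

\subsection{From a frame to a permutation group}

\begin{lemma}
\label{lem:perm}
Let $x,y\in M$ be such that $(x,y)$ is odd and $x+2\Lambda$ contains a frame. Then $G$ is conjugate to a subgroup of $M_{24}$ with an orbit of odd length. If $x^2=8$, then $G$ is conjugate to a subgroup of $M_{23}$.
\end{lemma}

\begin{proof}
After conjugation we have $x\in8e_1+2\Lambda$, with $x=\pm8e_1$ if $x^2=8$. Then $G\subset2^{12}:M_{24}$. Since $y_1=(8e_1,y)$ is odd, all coordinates of $y$ are odd. Conjugate by the sign change on the word $\{i:y_i\equiv3\bmod4\}$. This preserves the conditions on $x$ and makes all $y_i\equiv1\bmod4$. A signed permutation which fixes such a vector involves no signs. Hence $G\subset M_{24}$, and $G\subset M_{23}$ if $x=\pm8e_1$.

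It remains to find an odd orbit. The coset $4e_1+\Lambda$ contains the invariant vector $z=x/2$. Subtracting $y$ if necessary, we may assume that $z$ has even coordinates. The set $C=\{i:z_i\equiv2\bmod4\}$ is then an invariant word of $\cC$. Subtracting $2e_C\in M$, we may assume $z\in4\ZZ^\Omega$. We still have $z-4e_1\in\Lambda$, so $\sum z_i\equiv4\bmod8$. Thus $z/4$ is an integral vector which is constant on orbits and has odd coordinate sum. So some orbit has odd length.
\end{proof}

\subsection{A small invariant set}

\begin{lemma}
\label{lem:Golay}
If $G\subset M_{24}$ has an orbit of odd length and an orbit of length prime to $3$, then it preserves a subset of $\Omega$ of size $1$ or $5$.
\end{lemma}

\begin{proof}
Suppose not. An invariant set of odd size is congruent modulo $\cC$ to a unique set of size $1$ or $3$. The latter is invariant, so it must be an orbit of length $3$. In particular, there is such an orbit $\Delta$.

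Let $B$ be an orbit of length prime to $3$. One of $B$ and $B\cup\Delta$ has odd size. Hence the union of $B$ with at most two orbits of length $3$ is a word of $\cC$. The size of this word is prime to $3$, so it is $8$ or $16$. Since neither $B$ nor $B\cup\Delta$ has size $5$, we get $|B|\in\{8,10,13,16\}$.

The lengths of all such orbits $B$ add up to a positive multiple of $3$ which is at most $21$. So they are $8,10$ or $8,13$. The second case requires an element of order $13$. In the first case $G$ has an element of order $5$. It fixes the three points of $\Delta$ and at least three points in the orbit of length $8$. Neither is possible in $M_{24}$.
\end{proof}

\section{Existence in characteristic $p\geq5$}
\label{s:exist}

\subsection{Subgroups of $M_{23}$}
\label{ss:M23}

The group $M_{23}$ has order $2^7\cdot3^2\cdot5\cdot7\cdot11\cdot23$. The number of fixed points of an element on $\Omega$ depends only on its order (see \cite{Atlas} or \cite[Ch.\ 10]{CS}):
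\begin{equation}
\label{eq:fix}
\begin{array}{c|cccccccc}
\text{order}&1&2&3&4&5&6&7&8\\
\hline
\text{fixed points}&24&8&6&4&4&2&3&2
\end{array}
\end{equation}
The other elements have cycle lengths $(1,1,11,11)$, $(1,2,7,14)$, $(1,3,5,15)$ or $(1,23)$. An element of order $7$ is not conjugate to its inverse. The number of orbits of a subgroup is the average number of fixed points of its elements, so it depends only on the abstract group.

We call $G\subset M_{23}$ \emph{admissible} if it has at least four orbits and no element of order greater than $8$. If $G$ has at least four orbits and is not admissible, then its orbits are the four cycles of an element of order $11$, $14$ or $15$, and
\begin{equation}
\label{eq:square}
l_1l_2l_3l_4\in\{11^2,14^2,15^2\}.
\end{equation}
Hence the groups in (i) and (ii) of Theorem \ref{thm} are admissible.

Let $P$ be a subgroup of order $5$ or $7$ in an admissible group $G$. Then $P$ is a Sylow subgroup, and it is its own centralizer by the bound on element orders. Therefore
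\begin{equation}
\label{eq:norm}
N_G(P)\ \text{embeds into the Frobenius group } 5:4 \text{ or } 7:3, \text{ respectively.}
\end{equation}

\begin{lemma}
\label{lem:local}
If $G$ is admissible, then $\Lambda^G$ satisfies $(U_\ell)$ for every prime $\ell$.
\end{lemma}

\begin{proof}
Lemma \ref{lem:23} covers $\ell=2,3$. For $\ell\geq5$ it suffices, by \eqref{eq:rank} and \eqref{eq:orbits}, to find three orbits of length prime to $\ell$. This is trivial if $\ell\nmid|G|$. Otherwise $\ell$ is $5$ or $7$. Let $P$ be a Sylow $\ell$-subgroup. Its fixed points lie in orbits of length prime to $\ell$. By Sylow's theorem in a point stabilizer, two of them lie in the same $G$-orbit only if they lie in the same $N_G(P)$-orbit.

One of these fixed points is the orbit $\{1\}$. For $\ell=5$ there are three more, and $|N_G(P)/P|$ divides $4$. For $\ell=7$ there are two more, and $|N_G(P)/P|$ divides $3$. In neither case can $N_G(P)$ permute them transitively, so we obtain three orbits.
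\end{proof}

\subsection{Construction of the N\'eron--Severi lattice}

Let $p\geq5$. We use four known results.
\begin{enumerate}
\item[(A)] If a lattice embeds into a lattice $K$ over $\RR$ and over every $\ZZ_\ell$, then it embeds into some lattice in the genus of $K$ \cite[66:3, 102:5]{OMeara}.
\item[(B)] An indefinite lattice $K$ is unique in its genus if $A(K)$ can be generated by $\rk K-2$ elements \cite[Cor.\ 1.13.3]{Nikulin80}.
\item[(C)] Every lattice of signature $(1,21)$ with discriminant group $(\ZZ/p\ZZ)^2$ is isomorphic to $\NS(X_{0,p})$ \cite[\S 1]{RS}.
\item[(D)] A vector of $\NS(X_{0,p})$ which has positive norm and is orthogonal to no root is mapped to an ample class by some isometry. An isometry which fixes an ample class and acts trivially on the discriminant group is induced by a unique automorphism (the crystalline Torelli theorem). See \cite[Prop.\ 1.10, Thm.\ II$''$]{Ogus83}.
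\end{enumerate}

Let $H$ be a maximal order in the rational quaternion algebra ramified at $p$ and $\infty$, with $x^2$ defined as $-2$ times the reduced norm. This is a negative definite lattice of rank $4$. For $\ell\neq p$ the completed order is the ring of $2\times2$ matrices over $\ZZ_\ell$, whose norm is the determinant. At $p$ it is $W(\FF_{p^2})\oplus W(\FF_{p^2})\Pi$ for a uniformizer $\Pi$. Hence
\[
H\otimes\ZZ_\ell\cong U^2\otimes\ZZ_\ell\quad(\ell\neq p),\qquad H\otimes\ZZ_p\cong V\oplus V(p).
\]
Here $V$ is the unimodular $\ZZ_p$-lattice of rank two for which $-\det V$ is not a square, and $V(p)$ is $V$ with the form multiplied by $p$.

\begin{proposition}
\label{prop:exist}
Let $p\geq5$. If $G\subset M_{23}$ has order prime to $p$ and satisfies \textup{(i)} or \textup{(ii)}, then $G$ acts symplectically on $X_{0,p}$ with $\NS(X_{0,p})_G\cong(\Lambda_G)^-$.
\end{proposition}

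\begin{proof}
Let $G$ act on $L=U\oplus\Lambda^-$, trivially on $U$. Put $M=\Lambda^G$ and $K=L^G=U\oplus M^-$. We first embed $H$ into $K$.

Over $\RR$ this is clear from the signatures. Over $\ZZ_\ell$ with $\ell\neq p$ it follows from Lemma \ref{lem:local}. Over $\ZZ_p$, the lattice $M^-$ is unimodular by \eqref{eq:orbits}, since the orbit lengths divide $|G|$. Unimodular $\ZZ_p$-lattices are classified by their rank and their determinant modulo squares. Hence $M^-\otimes\ZZ_p$ contains $(U\otimes\ZZ_p)\oplus V$. In case (i) this holds because its rank exceeds $4$. In case (ii) it holds because both lattices have rank $4$ and nonsquare determinant. Thus $K\otimes\ZZ_p$ contains $(U^2\otimes\ZZ_p)\oplus V$. As $V(p)$ is diagonalizable and $U\otimes\ZZ_p$ represents every $p$-adic integer, it contains $V(p)\oplus V$. By (A) and (B), we obtain an embedding $H\subset K$.

The sublattice $H$ is primitive in $L$, since a proper even overlattice would be definite and unimodular of rank $4$. So its orthogonal complement $N$ in $L$ has signature $(1,21)$ and $A(N)\cong A(H)\cong(\ZZ/p\ZZ)^2$. By (C), $N\cong\NS(X_{0,p})$. Since $G$ fixes $H$ pointwise, it acts faithfully on $N$ and trivially on $A(N)$, and $N_G=(\Lambda_G)^-$.

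The lattice $N_G$ is negative definite without roots. Hence $N^G$ contains a vector of positive norm which is orthogonal to no root of $N$. By (D), we may assume that this vector is ample, and the action on $N$ then comes from an action on $X_{0,p}$. It is symplectic by Lemma \ref{lem:symp}, because $|\det N_G|=\det M$ is prime to $p$.
\end{proof}

\section{Explicit realizations in characteristics $2$ and $3$}
\label{s:small}

The Torelli theorem of \cite{Ogus83} requires $p\geq5$. In the two remaining characteristics we use known actions, which also appear in \cite{OS}. The pointwise stabilizer $M_{21}\cong L_3(4)$ of three points in $M_{24}$ acts on $X_{0,2}$ \cite{DKondo}. The group $U_4(3)$ acts on the Fermat quartic in characteristic $3$, which is $X_{0,3}$ (see \cite{KS}). Both groups are simple and nonabelian, so both actions are symplectic.

\begin{lemma}
\label{lem:p=2}
An admissible group $G$ of odd order has at least six orbits and is isomorphic to a subgroup of $L_3(4)$.
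\end{lemma}

\begin{proof}
The order of $G$ divides $3^2\cdot5\cdot7$. Assume first that $5$ divides it. By \eqref{eq:norm}, there are $|G|/5$ Sylow $5$-subgroups, so $|G|$ is $5$ or $105$. In the second case $84$ elements have order $5$. This leaves room for only one Sylow $7$-subgroup, contrary to \eqref{eq:norm}. If $|G|$ divides $63$, then either $G$ is a $3$-group, or it has a normal Sylow $7$-subgroup and \eqref{eq:norm} applies.

Thus $G$ embeds into one of the groups $5$, $3^2$ and $7:3$. All three are subgroups of $L_3(4)\subset M_{23}$. By \eqref{eq:fix}, they have $8$, $8$ and $6$ orbits, respectively.
\end{proof}

\begin{lemma}
\label{lem:p=3}
Let $G\subset M_{23}$ have order prime to $3$. If $G$ has four orbits, then $l_1l_2l_3l_4\equiv1\bmod3$. If $G$ has at least five orbits, then it is isomorphic to a subgroup of $U_4(3)$.
\end{lemma}

\begin{proof}
If four nonzero residues modulo $3$ add up to zero, then two of them are $1$ and two are $-1$. This proves the first claim.

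For the second, recall from \cite{Atlas} that $U_4(3)$ contains $L_3(4)$ and $\mathfrak A_7$, hence also the groups $7$ and $5:4$. Moreover, $M_{22}$ and $U_4(3)$ are subgroups of odd index in the McLaughlin group, and $M_{22}$ has index $23$ in $M_{23}$. So $U_4(3)$ and $M_{23}$ have isomorphic Sylow $2$-subgroups. This settles the case where $G$ is a $2$-group.

Assume that $7$ divides $|G|$. By \eqref{eq:norm}, a Sylow $7$-subgroup is its own normalizer, so $\frac67|G|$ elements have order $7$. Counting fixed points with \eqref{eq:fix} gives
\[
5|G|\leq3\cdot\tfrac67|G|+8\left(\tfrac17|G|-1\right)+24.
\]
Thus $|G|\leq12$, and $G$ has order $7$.

There remains the case $|G|=2^a\cdot5$. Let $P$ be a Sylow $5$-subgroup. If it is normal, then $G\subset5:4$. Otherwise $G$, which is solvable by Burnside's theorem, has a nontrivial elementary abelian normal $2$-subgroup $E$. As $P$ is its own centralizer, every $P$-stable subgroup of $E$ has order $1$ modulo $5$. Since $a\leq7$, we find that $|E|=16$ and that $1$ and $E$ are the only $P$-stable subgroups. The group $EP$ has $(24+15\cdot8+64\cdot4)/80=5$ orbits, so it has the same orbits as $G$.

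Each of the four fixed points of $P$ has stabilizer $1$ or $E$ in $E$. There is at most one free $E$-orbit in $\Omega$, and $P$ fixes at most one point in it. So three points are fixed by $EP$, and hence by $G$. Therefore $G$ embeds into $M_{21}\cong L_3(4)$.
\end{proof}

\section{Proofs of the theorems}
\label{s:proofs}

\subsection{Proof of Theorem \ref{thm:M23}}

Conditions (a) and (b) are necessary by Lemma \ref{lem:23}. Conversely, assume that they hold. By Lemmas \ref{lem:frame} and \ref{lem:perm}, we may assume that $G\subset M_{24}$ and that $G$ has an orbit of odd length. By (b) and \eqref{eq:orbits}, it also has an orbit of length prime to $3$. If $G$ fixes a point, we are done. Otherwise it preserves a set $B$ of size $5$ by Lemma \ref{lem:Golay}, and hence the word $C\supset B$ of size $8$. The vectors
\[
x=e_\Omega-4e_B,\qquad y=2e_C
\]
lie in $M$ and satisfy $x^2=(5\cdot9+19)/8=8$ and $(x,y)=2(-15+3)/8=-3$. A second application of Lemma \ref{lem:perm} shows that $G$ is conjugate to a subgroup of $M_{23}$.
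\qed

\subsection{Proof of Theorem \ref{thm}}

Let $G$ act tamely and symplectically on a K3 surface $X$ over $k$. If $X$ has finite height, replace it by a complex surface using Lemma \ref{lem:lift}. We are then in the situation of \S\ref{ss:setup}. Proposition \ref{prop:Leech}, \eqref{eq:rank} and Theorem \ref{thm:M23} give an embedding $G\subset M_{23}$ with $\Lambda_G\cong S^-$. By \eqref{eq:orbits} there are $r$ orbits, and $r\geq4$ by Proposition \ref{prop:ST}.

If $r\geq5$, we are in case (i). If $r=4$, then Proposition \ref{prop:ST} shows that the given surface is $X_{0,p}$ and that $\det S=\det\Lambda^G$ is not a square in $\QQ_p$. By \eqref{eq:orbits}, neither is $l_1l_2l_3l_4$. In view of \eqref{eq:square}, the group $G$ is admissible, so $p\neq2$ by Lemma \ref{lem:p=2}. Since the $l_i$ are prime to $p$, we are in case (ii).

Conversely, let $G\subset M_{23}$ have order prime to $p$ and satisfy (i) or (ii). For $p\geq5$, it acts symplectically on $X_{0,p}$ by Proposition \ref{prop:exist}. For $p=2$ and $p=3$, Lemmas \ref{lem:p=2} and \ref{lem:p=3} exclude (ii) and embed $G$ into a group which acts symplectically on $X_{0,p}$.

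Finally, let $G$ satisfy (ii). By \S\ref{ss:M23}, every embedding of $G$ into $M_{23}$ has four orbits. So every symplectic action of $G$ on a K3 surface over $k$ has $r=4$, and we have seen that the surface is then $X_{0,p}$.
\qed

\begin{remark}
The first paragraph of this proof applies to any complex K3 surface, where $r\geq5$. So it also reproves Mukai's result that a finite symplectic group of a complex K3 surface is a subgroup of $M_{23}$ with at least five orbits.
\end{remark}

\end{document}
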